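\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cl}{\mathrm{Cl}_K^+}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathfrak p}
\newcommand{\LL}{\mathcal L}
\newcommand{\Bp}{\mathcal B_p}

\begin{document}
\title{Genera of closed geodesics in the homology of modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The closed geodesics on $Y_0(p)$ attached to the principal genus of a real quadratic field of discriminant $d$ are known to concentrate in homology around the Eisenstein line when $d>p^{24+\eps}$. We lower the exponent to $18$ in the same norms, and to $12$ in the Hodge norm. For almost all $d$ we prove that every genus concentrates, and that the exact threshold for this in the Hodge norm is $d=p^4$. We also show that exceptional discriminants exist as soon as $p$ is slightly larger than $\log d$.
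\end{abstract}
\maketitle

\section{Introduction}
Let $p$ be a prime which splits as $\pp\bar\pp$ in a real quadratic field $K$ of discriminant $d$. Each narrow ideal class $A\in\Cl$ determines an oriented closed geodesic $\mathcal C_A(p)$ on $Y_0(p)=\Gamma_0(p)\backslash\mathbb H$. Duke's theorem \cite{Du88} describes how these curves fill the surface. Nordentoft \cite{No} studied instead the classes
\[c(S):=\sum_{A\in S}[\mathcal C_A(p)]\in V_p:=H_1(Y_0(p),\R),\qquad S\subset\Cl.\]
Let $v_E$ be the class of the loop around the cusp $\infty$, and let $J\in\Cl$ be the class of $(\sqrt d)$. He proved that, for fixed $p$ and $d\to\infty$, the direction of $c(H)$ tends to that of $-v_E$ if $H$ is a subgroup containing neither $J$ nor $\pp$. For the principal genus $H=(\Cl)^2$ he obtained the uniform estimate
\begin{equation}\label{old}
\left\|\frac{c(H)}{\|c(H)\|_{B,\infty}}+v_E\right\|_{B,\infty}\ll_\eps p^{2+\eps}d^{-1/12+\eps}
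\end{equation}
in the sup norm attached to any \emph{basic basis} $B$ \cite[Theorem 1.5]{No}. He left open whether the other genera concentrate \cite[Remark 1.3]{No}. The closest subsequent work we know of is that of Humphries and Nordentoft \cite{HN}, who apply the homological estimate behind \eqref{old} to hyperbolic orbifolds.

In this paper we improve \eqref{old} for every $d$. For almost every $d$ we treat all genera and find the exact range of levels.

\subsection{Statement of results}
Let $E_{2,p}$ be the Eisenstein series of weight $2$ and level $p$ with constant term $1$. Let $\Bp$ be the set of normalized newforms of weight $2$ and level $p$, and write $\|g\|^2=\int_{Y_0(p)}|g|^2dxdy$. For $v\in V_p$ put
\[E(v):=\int_vE_{2,p}\,dz,\qquad \|v\|_0^2:=\sum_{f\in\Bp}\frac{|\int_vf\,dz|^2}{\|f\|^2},\qquad \Delta(v):=\frac{\|v\|_0}{|E(v)|},\]
with $\Delta(v)=\infty$ if $E(v)=0$. Here $E(v)$ is real, $E(v_E)=1$, and $\|v\|_0$ is the Hodge norm of the image of $v$ in $H_1(X_0(p),\R)$. Thus $\Delta(v)$ is the tangent of the angle between $v$ and $\R v_E$ for the Euclidean norm $(E(v)^2+\|v\|_0^2)^{1/2}$.

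Besides basic bases we consider the \emph{special bases}, which come from Farey symbols. Both are recalled in Section \ref{sec:hodge}. We will show that, if $E(v)\ne0$,
\begin{equation}\label{compare}
\left\|\frac{v}{\|v\|_{B,\infty}}-\operatorname{sgn}(E(v))\,v_E\right\|_{B,\infty}\ll\begin{cases}p^{1/2}\Delta(v)&B\text{ basic},\\(\log p)^{1/2}\Delta(v)&B\text{ special}.\end{cases}
\end{equation}

\subsubsection{Varying the level}
Our first result holds for all discriminants.

\begin{thm}\label{thm:all}
Let $H\le\Cl$ contain neither $J$ nor $\pp$. If $H\supseteq(\Cl)^2$, then
\[\Delta(c(H))\ll_\eps p^{1+\eps}d^{-1/12+\eps}.\]
The left side of \eqref{old} is then $O_\eps(p^{3/2+\eps}d^{-1/12+\eps})$ for every basic basis, and $O_\eps(p^{1+\eps}d^{-1/12+\eps})$ for every special basis. For arbitrary $H$ containing neither $J$ nor $\pp$ we have $\Delta(c(H))\ll_\eps p\,d^\eps/[\Cl:H]$.
\end{thm}

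So the range $d>p^{24+\eps}$ becomes $d>p^{18+\eps}$ for basic bases and $d>p^{12+\eps}$ for special ones.

\subsubsection{Arbitrary genera}
We call $d$ \emph{admissible} for $p$ if $p$ splits in $K$ and $J,\pp\notin(\Cl)^2$. If $p$ splits and $d$ is not admissible, then $E(c(G))=0$ for every genus $G$, by \eqref{EG} below. (In \cite[Theorem 1.5]{No} the condition on $J$ is phrased as the absence of units of norm $-1$; what is needed is $J\notin(\Cl)^2$.) Our main result is the following.

\begin{thm}\label{thm:main}
Fix $\eps,\delta>0$ and let $p\le X^{1/2}$ be prime. The following hold for all admissible $d\in(X,2X]$ with $o(X)$ exceptions, uniformly in $p$.
\begin{enumerate}
\item Every genus $G$ satisfies
\[|E(c(G))|\ge\frac{d^{1/2}}{p(\log d)^2}\qquad\text{and}\qquad\Delta(c(G))\le p\,d^{-1/4+\eps}.\]
\item If $p\ge X^\delta$, then some genus $G$ satisfies $\Delta(c(G))\ge p\,d^{-1/4-\eps}$.
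\end{enumerate}
\end{thm}

Thus, for almost all $d$, all genera concentrate around the Eisenstein line when $p\le d^{1/4-\eps}$, and this fails when $p\ge d^{1/4+\eps}$. The exceptional set in (1) cannot be removed.

\begin{thm}\label{thm:counter}
Fix $\eps,C>0$. For $X$ large and every prime $p\le(\log X)^C$ there are an admissible $d\asymp X$ and a genus $G$ with
\[|E(c(G))|\le(\log X)^{1+\eps}/p.\]
If moreover $p\ge(\log X)^{1+2\eps}$, then either $c(G)=0$ or $\Delta(c(G))\ge(\log X)^{\eps/2}$, and \eqref{old} fails for $c(G)$ with either sign in front of $v_E$.
\end{thm}

\begin{remark}\label{rem:open}
We do not prove that $\Delta(c(H))\ll p\,d^{-1/4+\eps}$ for \emph{every} $d$ and all $H\supseteq(\Cl)^2$ as in Theorem \ref{thm:all}. This follows from the Lindel\"of hypothesis and would imply a case of it (Remark \ref{rem:index2}). We also do not decide whether $\Delta(c(G))\to0$ for all genera of all admissible $d$ when $p$ is \emph{fixed}. Our claim of sharpness concerns the Hodge norm only.
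\end{remark}

\begin{remark}
Theorem \ref{thm:main} is not vacuous. Half of the reduced classes $n$ modulo $4p$ have $(\frac pn)=-1$, so the odd primes $\ell<4p$ with $(\frac p\ell)=-1$ satisfy $\sum1/\ell\gg1$. By P\'olya--Vinogradov, each such $\ell$ divides $\gg X/\ell$ fundamental discriminants in $(X,2X]$ which are divisible by $3$ or $7$ and in which $p$ splits. These are admissible, and Cauchy--Schwarz shows that there are $\gg X$ of them in all.
\end{remark}

\subsection{Applications}
The following was proved in \cite[Corollary 8.1]{No} for $d\gg p^{24+\eps}$ and the principal genus.

\begin{cor}\label{cor:group}
Let $\Gamma'$ be the normal subgroup of $\Gamma_0(p)$ generated by those side pairings of a special polygon which are not translations. If $d\gg_\eps p^{12+\eps}$ is admissible, then the hyperbolic conjugacy class attached to some $A\in(\Cl)^2$ is disjoint from $\Gamma'$. If $p\le X^{1/4-\eps}$, then for all but $o(X)$ admissible $d\in(X,2X]$ every genus contains such a class $A$.
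\end{cor}

\subsection{The method of proof}
As in \cite{No}, period formulas reduce everything to $L$-values. The gain in Theorem \ref{thm:all} comes from the Dirichlet principle, which replaces the theta correspondence argument of \cite{No}. The use of the cubic moment follows \cite{PY,No}.

The main new difficulty is that, for a general genus, $E(c(G))$ is a \emph{signed} sum of products $L(1,\chi_{d_1})L(1,\chi_{d_2})$. We vary the largest prime factor of $d$ and use the random Euler product model, as in \cite{GS}. The comparison with the model is by moments, in the spirit of \cite{LLR}, and detects probabilities down to about $1/\log d$. This suffices because a typical $d$ has only $(\log d)^{\log2+o(1)}$ genera. In the model, positivity turns the question into a linear Littlewood--Offord problem.

\section{Arithmetic background}
We let $\eps$ vary from line to line. Constants may depend on $\eps$ and may be ineffective. We count $1$ as a fundamental discriminant, and $\ell$ always denotes a prime.

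\subsection{Period formulas}
For a character $\chi$ of $\Cl$ put $c(\chi)=\sum_A\chi(A)[\mathcal C_A(p)]$, and extend $E$ and $\|\cdot\|_0$ to complex classes by the same formulas. For a coset $AH$ we have
\begin{equation}\label{orth}
c(AH)=\frac1{[\Cl:H]}\sum_{\chi|_H=1}\bar\chi(A)c(\chi).
\end{equation}
We use the conventions of \cite[Section 5]{No}, where the following formulas of Hecke and of Popa \cite[Theorem 6.3.1]{Po} are recorded:
\begin{align}
E(c(\chi))&=\frac{6\sqrt d}{\pi^2(p-1)}(1-\chi(J))(\bar\chi(\pp)-1)L(1,\chi),\label{hecke}\\
\Big|\int_{c(\chi)}f\,dz\Big|^2&=\kappa\sqrt d\,L(\tfrac12,\pi_f\otimes\pi_\chi)\qquad(f\in\Bp).\label{popa}
\end{align}
Here $\kappa>0$ is absolute, and \eqref{hecke} is read as $0$ if $\chi(J)=1$. By \cite[Proposition 5.2]{No},
\begin{equation}\label{lowerH}
-E(c(H))\gg d^{1/2-\eps}/p\qquad\text{for every subgroup $H$ with }J,\pp\notin H.
\end{equation}

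Suppose that $d$ is a product of $k+1$ prime discriminants. Then there are $2^k$ genera. Their characters $\psi$ correspond to the unordered factorizations $d=d_1d_2$ into fundamental discriminants, and
\[\psi(J)=\operatorname{sgn}d_1,\qquad\psi(\pp)=\chi_{d_1}(p),\qquad L(s,\psi)=L(s,\chi_{d_1})L(s,\chi_{d_2}).\]
Write $L_f(D)=L(\frac12,f\otimes\chi_D)$, which is non-negative. The formulas above give
\begin{gather}
E(c(G))=-\frac{24\sqrt d}{\pi^2(p-1)2^k}F(G),\qquad F(G):=\sum_{\psi(J)=\psi(\pp)=-1}\psi(G)L(1,\psi),\label{EG}\\
\|c(\psi)\|_0^2=\kappa\sqrt d\sum_{f\in\Bp}\frac{L_f(d_1)L_f(d_2)}{\|f\|^2}.\label{cpsi}
\end{gather}

\subsection{Analytic estimates}
Normalize the Hecke eigenvalues so that $|\lambda_f(n)|\le\tau(n)$, and let $\epsilon_f$ be the root number. We have $\|f\|^2=p^{1+o(1)}$ by \cite{HL}. For a fundamental discriminant $D$ prime to $p$,
\begin{equation}\label{afe}
L_f(D)=(1+\epsilon_f\chi_D(-p))\sum_{n\ge1}\frac{\lambda_f(n)\chi_D(n)}{\sqrt n}e^{-2\pi n/(|D|\sqrt p)}.
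\end{equation}
We need the cubic moment \cite[Theorem 1]{PY}, the spectral large sieve \cite[Theorem 2]{DI}, the quadratic large sieve \cite{HB}, and the second moment of symmetric squares \cite[Theorem 1.1]{IM}:
\begin{align}
\sum_{f\in\Bp}L_f(D)^3&\ll(p|D|)^{1+\eps}\qquad(p\nmid D),\label{cubic}\\
\sum_{f\in\Bp}\Big|\sum_{n\le N}a_n\lambda_f(n)\Big|^2&\ll(pN)^\eps(p+N)\sum|a_n|^2,\label{spec}\\
\sum_{|D|\le Y}\Big|\sideset{}{^\flat}\sum_{n\le N}a_n\chi_D(n)\Big|^2&\ll(YN)^\eps(Y+N)\sum|a_n|^2,\label{quad}\\
\sum_{f\in\Bp}|L(\tfrac12+it,\mathrm{sym}^2f)|^2&\ll p^{1+\eps}(1+|t|)^{O(1)}.\label{sym}
\end{align}
Here $D$ runs over fundamental discriminants and $\flat$ restricts to squarefree integers. We also use the duals of \eqref{spec} and \eqref{quad}. Finally, by \cite[Lemma 15]{FK}, for coefficients bounded by $1$,
\begin{equation}\label{double}
\sum_{|D|\le M}\sum_{\ell\le Z}a_Db_\ell\chi_D(\ell)\ll MZ(M^{-1/3}+Z^{-1/3}).
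\end{equation}

\section{The Hodge norm and the homological sup norm problem}\label{sec:hodge}
We identify elements of $\Gamma_0(p)$ with their classes in $V_p$, so that $v_E$ is the class of $T=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$. For $0<a<p$ let
\[\sigma_a=\begin{pmatrix}a&-(aa^*+1)/p\\p&-a^*\end{pmatrix},\qquad 0<a^*<p,\quad aa^*\equiv-1\bmod p.\]
A \emph{basic basis} is a basis of $V_p$ chosen among $\pm v_E$ and the $\sigma_a$. By \cite[Lemma 4.5, Corollary 4.6]{No}, the coordinates of $v_E$ and of every $\sigma_a$ in such a basis lie in $\{0,\pm1\}$. Moreover $E(\sigma_a)\ll1$, by the formula for $E$ in terms of Dedekind sums \cite[Section 3.2]{No}.

A \emph{Farey edge} is a $\PSL_2(\Z)$-translate of the geodesic $(0,\infty)$. A Farey symbol determines a special polygon, whose side pairings are independent generators of $\Gamma_0(p)$ (see \cite{Ku} and \cite[Section 4.3]{No}). The generators of infinite order include $T$, and they pair Farey edges. They form a $\Z$-basis of $H_1(Y_0(p),\Z)$, which we call a \emph{special basis}.

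\begin{lemma}\label{lem:point}
Let $g\in S_2(\Gamma_0(p))$. Then $\Im(z)|g(z)|\ll\|g\|$, and $\int_eg\,dz\ll(\log p)^{1/2}\|g\|$ for every Farey edge $e$.
\end{lemma}
\begin{proof}
For $\gamma\in\PSL_2(\Z)$ write $g|\gamma=\sum_{n\ge1}a_ne^{2\pi inz/w}$, where $w\in\{1,p\}$ is the width of $\gamma\infty$. The translate by $\gamma$ of $\{0\le x<w,\ y\ge\frac12\}$ maps to $Y_0(p)$ with bounded multiplicity. By Parseval,
\[\sum_n|a_n|^2w^2n^{-1}e^{-2\pi n/w}\ll\|g\|^2.\]
Cauchy--Schwarz now gives, for $y\ge\sqrt3/2$,
\[|(g|\gamma)(z)|^2\ll\|g\|^2\sum_n\frac n{w^2}e^{-2\pi n(2y-1)/w}\ll\frac{\|g\|^2}{y^2},\qquad
\Big|\int_i^{i\infty}g|\gamma\,dz\Big|^2\ll\|g\|^2\sum_n\frac{e^{-2\pi n/w}}n.\]
The last sum is $O(\log p)$, and a Farey edge is the union of two translates of $[i,i\infty)$.
\end{proof}

\begin{lemma}\label{lem:dirichlet}
Let $g\in S_2(\Gamma_0(p))$ and $\xi(\gamma)=\Re\int_z^{\gamma z}g\,dz$. Then $\|g\|^2\ll\sum_{0<a<p}\xi(\sigma_a)^2$.
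\end{lemma}
\begin{proof}
Conjugating by $z\mapsto pz$, we work on the group $\Gamma^0(p)$ of matrices with upper right entry divisible by $p$. Then $\sigma_a\infty=a$. Since $\xi$ vanishes on parabolic elements, we can define $w$ on $\mathbb P^1(\mathbb Q)$ by $w(\gamma\infty)=w(\gamma0)=\xi(\gamma)$ for $\gamma\in\Gamma^0(p)$.

Fix a smooth $\rho\ge0$ with $\rho(t)=0$ for $t\le0.6$ and $\rho(t)=1$ for $t\ge0.8$. For $x=\gamma\infty$ with $\gamma\in\PSL_2(\Z)$, put $\rho_x(z)=\rho(\Im\gamma^{-1}z)$ and $\phi_x=\rho_x/\sum_{x'}\rho_{x'}$. This is a $\PSL_2(\Z)$-equivariant partition of unity. On the standard fundamental domain $\mathcal F$ only $\phi_\infty,\phi_0,\phi_{\pm1}$ can be non-zero, and $\phi_\infty=1$ for $y\ge2$.

The function $U=\sum_xw(x)\phi_x$ satisfies $U(\gamma z)=U(z)+\xi(\gamma)$ for $\gamma\in\Gamma^0(p)$, and it is constant near each cusp. So $dU$ is cohomologous to the harmonic form $\Re(g\,dz)$ on the compactified curve. For $\gamma\in\PSL_2(\Z)$, conformal invariance gives
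\[\int_{\gamma\mathcal F}|\nabla U|^2dxdy\ll\sum_{j=0,\pm1}|w(\gamma T^j0)-w(\gamma T^j\infty)|^2.\]
Harmonic forms minimize energy in their class. Hence
\[\|g\|^2\ll\sum_{\gamma\in\Gamma^0(p)\backslash\PSL_2(\Z)}|w(\gamma0)-w(\gamma\infty)|^2.\]
The cosets are represented by $T^a$ for $0\le a<p$ and by $z\mapsto-1/z$. As $w(\infty)=w(0)=0$ and $w(a)=\xi(\sigma_a)$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:compare}
For $v\in V_p$ we have $\|v-E(v)v_E\|_{B,\infty}\ll p^{1/2}\|v\|_0$ if $B$ is basic, and $\|v-E(v)v_E\|_{B,\infty}\ll(\log p)^{1/2}\|v\|_0$ if $B$ is special. In particular \eqref{compare} holds.
\end{prop}
\begin{proof}
Represent a member $\omega$ of the dual basis as $\Re((g+\lambda E_{2,p})dz)$, with $g$ a cusp form and $\lambda=\langle v_E,\omega\rangle$. Then
\[|\langle v-E(v)v_E,\omega\rangle|=\Big|\Re\int_vg\,dz\Big|\le\|g\|\,\|v\|_0,\]
so we must bound $\|g\|$. If $B$ is basic, then $\xi(\sigma_a)=\langle\sigma_a,\omega\rangle-\lambda E(\sigma_a)\ll1$, and Lemma \ref{lem:dirichlet} gives $\|g\|^2\ll p$.

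If $B$ is special, let $u$ be a primitive of $\omega$ on $\mathbb H$, and put $\alpha=\Im(g\,dz)$. Apply Stokes' theorem to $u\alpha$ on the special polygon. The cusps contribute nothing, since $g$ decays exponentially. The class $\omega$ vanishes on all the generators but one, so all pairs of sides but one cancel. Thus $\int_{Y_0(p)}\omega\wedge\alpha=\pm\int_e\alpha$ for a Farey edge $e$. The left side equals $\|g\|^2$, because $E_{2,p}$ is orthogonal to $g$. Lemma \ref{lem:point} gives $\|g\|\ll(\log p)^{1/2}$.

Finally $\|v_E\|_{B,\infty}=1$, so the left side of \eqref{compare} is at most $2\|v-E(v)v_E\|_{B,\infty}/|E(v)|$.
\end{proof}

\begin{remark}
The proof shows that the Hecke coordinates of $\omega$ have sum of squares $O(p^\eps)$ for basic bases and $O(p^{-1+\eps})$ for special bases. The bound in \cite[Theorem 6.1]{No} is $O(p^{1+\eps})$. For special bases, this gives in mean square the size suggested in \cite[Remark 6.2]{No}.
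\end{remark}

\section{Proof of Theorem \ref{thm:all}}
By \eqref{cpsi}, H\"older's inequality and \eqref{cubic}, every genus character satisfies
\[\|c(\psi)\|_0^2\ll d^{1/2}p^{-1+\eps}\cdot p^{1/3}(p|d_1|)^{1/3+\eps}(p|d_2|)^{1/3+\eps}\ll p^\eps d^{5/6+\eps}.\]
If $H\supseteq(\Cl)^2$, then \eqref{orth} gives $\|c(H)\|_0\ll p^\eps d^{5/12+\eps}$. We conclude by \eqref{lowerH} and \eqref{compare}.

For general $H$, the class number formula shows that the geodesics attached to $H$ have total length $O(d^{1/2}\log d/[\Cl:H])$. Since $\|v\|_0=\sup_{\|g\|\le1}|\int_vg\,dz|$, Lemma \ref{lem:point} gives the same bound for $\|c(H)\|_0$. Now apply \eqref{lowerH} again. \qed

\begin{remark}
For non-real $\chi$, the preprint \cite[Theorem A]{HY} gives $L(\frac12,\pi_f\otimes\pi_\chi)\ll p^{5/2+\eps}d^{1/2-1/64+\eps}$. With this input and \eqref{popa}, the same argument yields $\Delta(c(H))\ll p^{9/4+\eps}d^{-1/128+\eps}$ for all subgroups $H$ containing neither $J$ nor $\pp$. We do not use this.
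\end{remark}

\section{The cuspidal contribution}
In this section $p\le X^{1/2}$, and $d$ runs over the fundamental discriminants in $(X,2X]$ with $\chi_d(p)=1$. We separate variables using
\begin{equation}\label{mellin}
e^{-x}=\frac1{2\pi i}\int_{(\eps)}\Gamma(s)x^{-s}ds.
\end{equation}

\subsection{The upper bound}
\begin{prop}\label{prop:upper}
We have $\sum_d\sum_\psi\|c(\psi)\|_0^2\ll X^{3/2+\eps}$, where $\psi$ runs over genus characters.
\end{prop}
\begin{proof}
For $Y\ge\frac12$ let $M_f(Y)$ be the sum of $L_f(D)$ over $Y<|D|\le2Y$ with $p\nmid D$. We claim that
\begin{equation}\label{Mf}
\sum_{f\in\Bp}M_f(Y)^2\ll(pY)^\eps pY^2.
\end{equation}
Insert \eqref{afe}, treating the terms $1$ and $\epsilon_f\chi_D(-p)$ separately, and truncate at $n\le(pY)^\eps Y\sqrt p$. Write $n=n_1n_2$ with $n_1$ squarefree, $n_2$ squarefull and $(n_1,n_2)=1$. In the range of summation, $\sum\tau(n_2)n_2^{-1/2}\ll(pY)^\eps$. By \eqref{mellin} and Minkowski's inequality, it therefore suffices to bound
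\[\sum_f\Big|\sideset{}{^\flat}\sum_{N<n_1\le2N}\frac{b_{n_1}\lambda_f(n_1)}{\sqrt{n_1}}\sum_{|D|\le2Y}a_D\chi_D(n_1)\Big|^2\]
for bounded coefficients and $\frac12\le N\le(pY)^\eps Y\sqrt p$. By \eqref{spec} and the dual of \eqref{quad}, this is
\[\ll(pY)^\eps\frac{p+N}N(N+Y)Y\ll(pY)^\eps pY^2.\]
This proves \eqref{Mf}. By \eqref{cpsi} and positivity, the sum in the proposition is
\[\ll X^{1/2}p^{-1+\eps}\sum_{Y_1Y_2\le2X}\sum_fM_f(Y_1)M_f(Y_2),\]
with $Y_1,Y_2$ dyadic. Now apply Cauchy--Schwarz and \eqref{Mf}.
\end{proof}

\subsection{The lower bound}
\begin{prop}\label{prop:lower}
If $p\ge X^\delta$, then $\|c(\Cl)\|_0\ge d^{1/4-\eps}$ for all but $o(X)$ of the $d$.
\end{prop}
\begin{proof}
Let $\sum^h$ denote summation over $\Bp$ with weights $(4\pi\|f\|^2)^{-1}$, and put
\[S(d)=\sideset{}{^h}\sum L_f(1)L_f(d),\qquad\beta(n)=\sideset{}{^h}\sum L_f(1)\lambda_f(n),\qquad N_0=p^{1/100}.\]
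We show that
\begin{equation}\label{Sd}
S(d)=2L(1,\chi_d)+O(N_0^{-1/4})
\end{equation}
with $O(X^{1+\eps}N_0^{-1/2})$ exceptions. The proposition then follows from \eqref{cpsi} and Siegel's theorem.

By \eqref{Mf}, $\sum^hL_f(1)^2\ll p^\eps$. We also have, as in \cite{Du95},
\begin{equation}\label{beta}
\beta(n)=n^{-1/2}+O(n^{1/2}p^{-1/2+\eps})\qquad(n<p).
\end{equation}
Indeed, $L_f(1)$ equals $\sum_m\lambda_f(m)m^{-1/2}e^{-2\pi m/p^{1+\eps}}$ up to a negligible error. For $n<p$, Petersson's formula and Weil's bound give $\sum^h\lambda_f(m)\lambda_f(n)=\delta_{m,n}+O((mn)^{1/2}p^{-3/2+\eps})$.

Only forms with $\epsilon_f=1$ contribute to $S(d)$, and $\chi_d(-p)=1$. Put $Z_d=d\sqrt p/2\pi$. Then \eqref{afe} gives
\[S(d)=2\sideset{}{^\flat}\sum_a\frac{\chi_d(a)}{\sqrt a}\sum_{(r,d)=1}\frac{\beta(ar^2)}re^{-ar^2/Z_d}.\]

\emph{The terms with $a>N_0$.} We may assume $ar^2\le X^{1+\eps}\sqrt p$. With $e=(a,r)$ we have $\lambda_f(ar^2)=\lambda_f(a/e)\lambda_f(er^2)$. Fixing $e\mid r$ and applying the dual of \eqref{spec}, we get
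\[\sideset{}{^\flat}\sum_{a\le2N}|\beta(ar^2)|^2\ll X^\eps(1+N/p).\]
Now fix $r$, and use \eqref{mellin} and \eqref{quad}. The sum over $N<a\le2N$, without the factor $1/r$, has second moment over $d$ at most
\[\ll X^\eps(X+N)(1/N+1/p)\ll X^{1+\eps}/N_0.\]
Summing over $r$ and dyadic $N$ costs only logarithms. So these terms are $O(N_0^{-1/4})$ with the stated number of exceptions.

\emph{The terms with $a\le N_0$.} Comparing Euler factors gives
\[\mathcal Z_f(w):=\sum_{(r,d)=1}\frac{\lambda_f(ar^2)}{r^w}=\frac{L(w,\mathrm{sym}^2f)}{\zeta(2w)}R(w).\]
Here $R$ is a product over $\ell\mid pad$ of factors which are holomorphic and uniformly bounded for $\Re w\ge\frac12$. In particular $R\ll X^\eps$ there. Let $Z_0=N_0^5$. If we replace $Z_d$ by $Z_0$, the sum over $r$ changes by
\[\sideset{}{^h}\sum L_f(1)\,\frac1{2\pi i}\int_{(1)}\Gamma(s)a^{-s}(Z_d^s-Z_0^s)\mathcal Z_f(1+2s)\,ds.\]
There is no pole at $s=0$, so we may move the contour to $\Re s=-\frac14$. By Cauchy--Schwarz and \eqref{sym}, the change is $O(X^\eps(a/Z_0)^{1/4})$. Its total effect on $S(d)$ is $O(X^\eps N_0^{-1/2})$. After this replacement the terms with $ar^2>Z_0^2$ are negligible, and \eqref{beta} leaves
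\begin{equation}\label{mainterm}
2\sideset{}{^\flat}\sum_{a\le N_0}\frac{\chi_d(a)}a\sum_{(r,d)=1}\frac1{r^2}+O(N_0^{-1}).
\end{equation}

Finally, $L(1,\chi_d)=\sum_{n\le X^2}\chi_d(n)/n+O(1/X)$. Write $n=ar^2$ again. By \eqref{quad}, the terms with $a>N_0$ have second moment $O(X^{1+\eps}/N_0)$ over $d$. The remaining terms give half of \eqref{mainterm}. This proves \eqref{Sd}.
\end{proof}

\begin{remark}\label{rem:index2}
Each admissible $d$ has a subgroup $H$ of index $2$ containing neither $J$ nor $\pp$. The reflection $z\mapsto-\bar z$ preserves $\|\cdot\|_0$ and takes $c(H)$ to $\pm c(JH)$. So $\|c(H)\|_0\ge\frac12\|c(\Cl)\|_0$, and the bound in Theorem \ref{thm:all} can never be improved beyond $p\,d^{-1/4}$. By \eqref{cpsi}, the bound $p\,d^{-1/4+\eps}$ for all such $H$ would imply $L_f(1)L_f(d)\ll_fd^\eps$ for all admissible $d$.
\end{remark}

\section{The Eisenstein contribution}
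Fix $0<\eta\le10^{-3}$, and put
\[\LL=\log X,\qquad\LL_2=\log\LL,\qquad y=\exp(\LL^\eta).\]
``Almost all'' means all but $o(X)$ fundamental discriminants $d\in(X,2X]$. The letter $\mu$ denotes a fundamental discriminant, and $\mu\mid d$ means that $\mu$ is a product of some of the prime discriminants of $d$. Recall $F(G)$ from \eqref{EG}.

\begin{prop}\label{prop:eis}
Uniformly in $p$, only $o(X)$ admissible $d\in(X,2X]$ have a genus $G$ with $|F(G)|\le1/\LL$.
\end{prop}

\subsection{Typical discriminants}
For $C>0$ and $Z,W\ge2$ we have
\begin{equation}\label{primes}
\sum_{1<|\mu|\le W}\frac1{|\mu|}\Big|\sum_{Z<\ell\le2Z}\frac{\chi_\mu(\ell)}\ell\Big|\ll_C(\log Z)^{-C}+Z^{-1/3}\log W.
\end{equation}
This follows from Siegel--Walfisz for $|\mu|\le(\log Z)^{3C}$, and from \eqref{double} on dyadic blocks for larger $|\mu|$.

Let $L_y(\chi)=\prod_{\ell\le y}(1-\chi(\ell)/\ell)^{-1}$. For real $\chi$ we have $\LL^{-\eta}\ll L_y(\chi)\ll\LL^\eta$. Call $\mu\ne1$ \emph{irregular} if $|\log(L(1,\chi_\mu)/L_y(\chi_\mu))|>\LL^{-10}$. Summing \eqref{primes} over $Z=2^jy$, with $C$ large in terms of $\eta$, gives
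\begin{equation}\label{irr}
\sum_{|\mu|\le2X,\ \mu\text{ irregular}}|\mu|^{-1}\ll\LL^{-10}.
\end{equation}
So almost all $d$ have no irregular divisor.

Write $d=e_1\cdots e_kq^*$ as a product of prime discriminants, in increasing order of the underlying primes. Put $m=e_1\cdots e_k$. By the Hardy--Ramanujan theorem and the scarcity of smooth numbers, almost all $d$ satisfy
\begin{equation}\label{typical}
2^k\le\LL^{0.7},\qquad|q^*|>\exp(\LL^{1-\eta}).
\end{equation}
The genus characters are the characters $\psi_\mu$ attached to $d=\mu\cdot(d/\mu)$ with $\mu\mid m$, each occurring once. We identify a genus $G$ with the vector $(\psi_{e_i}(G))_{i\le k}\in\{\pm1\}^k$. For $\ell\nmid m$ put $[\ell]=(\chi_{e_i}(\ell))_{i\le k}$.

\begin{lemma}\label{lem:cells}
For almost all $d$, for every $G\in\{\pm1\}^k$ and every power of two $Z\in[\LL^{0.71},\LL^3]$,
\begin{equation}\label{cells}
\#\{Z<\ell\le2Z:\ \ell\nmid m,\ [\ell]=G\}\gg\frac Z{2^k\log Z}.
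\end{equation}
\end{lemma}
\begin{proof}
Assume \eqref{typical}. Given $m'=e_1\cdots e_j$, partition the primes in $(Z,2Z]$ not dividing $m'$ into \emph{cells}, according to the values of $\chi_{e_1},\dots,\chi_{e_j}$. Let $r=4000$, and let $m_0=e_1\cdots e_{j_0}$ be the product of the $e_i$ with $|e_i|\le\LL^{13r}$.

The average of $\log|m_0|$ is $O(\LL_2)$, so $|m_0|\le\exp(\LL_2^2)$ for almost all $d$. Apply \eqref{primes} with this value of $W$, and then Markov's inequality. For almost all $d$ and all our $O(\LL_2)$ values of $Z$, we get
\[\sum_{1\ne\mu\mid m_0}\Big|\sum_{Z<\ell\le2Z}\frac{\chi_\mu(\ell)}\ell\Big|\le\LL_2^{-2}.\]
By orthogonality, the sum of $1/\ell$ over each cell of $m_0$ is
\[2^{-j_0}\Big(\sum_{Z<\ell\le2Z}\frac1\ell+O(\LL_2^{-2})\Big)+O(k/Z).\]
So each of these $2^{j_0}$ cells has $\gg Z/(2^{j_0}\log Z)$ elements.

We add the remaining $e_i$ one at a time. Call an integer $n$ \emph{bad for $m'$} if some cell $\mathcal S$ of $m'$, for some $Z$, satisfies $|\mathcal S|\ge\LL^{1/200}$ and $|\sum_{\ell\in\mathcal S}(\frac n\ell)|>|\mathcal S|^{3/4}$. By periodicity, for $P\ge\LL^{13r}$,
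\[\sum_{|n|\le P}\Big|\sum_{\ell\in\mathcal S}\Big(\frac n\ell\Big)\Big|^{2r}\ll P|\mathcal S|^r+(2Z)^{4r}\ll P|\mathcal S|^r.\]
Thus one cell makes $O(P\LL^{-10})$ of these $n$ bad, and there are $O(\LL^3)$ non-empty cells. It follows that $\sum1/|n|\ll\LL^{-6}$, summed over the bad $n$ with $\LL^{13r}<|n|\le2X$. So the number of $d$ for which some $e_i$ with $i>j_0$ is bad for $e_1\cdots e_{i-1}$ is
\[\ll X\LL^{-6}\sum_{|m'|\le2X}|m'|^{-1}\ll X\LL^{-5}.\]
For the other $d$, each step splits every cell $\mathcal S$ of size at least $\LL^{1/200}$ into two cells of size $\frac12|\mathcal S|(1+O(\LL^{-1/800}))$. There are $O(\LL_2)$ steps, and $Z/(2^k\log Z)\gg\LL^{0.009}$. By induction all cells stay above the size $\LL^{1/200}$, and \eqref{cells} follows.
\end{proof}

\subsection{The random model}
Fix $m$ which arises from at least one admissible $d$ satisfying \eqref{typical} and \eqref{cells}. The set
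\[\mathcal M=\{\mu\mid m:\ \mu<0,\ \chi_\mu(p)=-1\}\]
depends only on $m$ and $p$. It is non-empty and cut out by two linear conditions over $\mathbb F_2$, so $|\mathcal M|\ge2^{k-2}$. For $n\equiv1\bmod4$ let $\chi_n$ be the Kronecker symbol, and define
\[F_G(n)=\sum_{\mu\in\mathcal M}\psi_\mu(G)L_y(\chi_\mu)L_y(\chi_{m/\mu}\chi_n)=\sum_{a\ y\text{-smooth}}\frac{b_G(a)\chi_n(a)}a,\]
where $b_G(a)=\sum_{\mu\in\mathcal M}\psi_\mu(G)L_y(\chi_\mu)\chi_{m/\mu}(a)$. If $d=mq^*$ is admissible and has no irregular divisor, then
\begin{equation}\label{approx}
F(G)=F_G(q^*)+O(\LL^{-8}).
\end{equation}

\begin{lemma}\label{lem:size}
The numbers $\Lambda_G:=1+\sum_{a\ y\text{-smooth}}|b_G(a)|/a$ satisfy $\sum_G\Lambda_G\ll2^k\LL^{2\eta}$.
\end{lemma}
\begin{proof}
Expand $L_y(\chi_\mu)$ as a Dirichlet series, and detect $\mu\in\mathcal M$ by $\frac14(1-\chi_\mu(-1))(1-\chi_\mu(p))$. This expresses $b_G(a)$ as a linear combination of the sums
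\[\sum_{\mu\mid m}\psi_\mu(G)\chi_\mu(a')\chi_{m/\mu}(a)=\prod_{i\le k}\big(G_i\chi_{e_i}(a')+\chi_{e_i}(a)\big).\]
The coefficients are independent of $G$ and have total size $O(\log y)$. We have $|u+v|+|u-v|\le2$ for $u,v\in[-1,1]$, so the absolute values of these products sum over $G$ to at most $2^k$. Summing over $a$ gives one more factor $\log y$.
\end{proof}

Let $\mathbf n$ be uniformly distributed on the classes $\equiv1\bmod4$ modulo $8\prod_{2<\ell\le y}\ell$. The variables $\chi_{\mathbf n}(\ell)$, $\ell\le y$, are independent. For odd $\ell$ they take the value $0$ with probability $1/\ell$, and $\pm1$ with equal probabilities.

\begin{lemma}\label{lem:ball}
For every $G$ and $t\ge1/\LL$ we have $\mathbb P(|F_G(\mathbf n)|\le t)\ll t\,2^{-k}\LL^{0.71+2\eta}$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the set of all primes counted in \eqref{cells} for this $G$, as $Z$ varies. For $\ell\in\mathcal P$ we have $\chi_\mu(\ell)=\psi_\mu(G)$. Hence $\chi_{m/\mu}(\ell)\chi_{\mathbf n}(\ell)=\psi_\mu(G)x_\ell$, where $x_\ell=\chi_m(\ell)\chi_{\mathbf n}(\ell)$. Put
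\[S=\sum_{\ell\in\mathcal P}x_\ell\operatorname{artanh}(1/\ell),\qquad R=\prod_{\ell\in\mathcal P}(1-x_\ell^2/\ell^2)^{-1/2}\ge1.\]
Then $\prod_{\ell\in\mathcal P}(1\mp x_\ell/\ell)^{-1}=Re^{\pm S}$. Grouping the $\mu$ by the sign $\psi_\mu(G)$, we obtain
\[F_G(\mathbf n)=R\,(A_+e^S-A_-e^{-S}).\]
Here $A_\pm\ge0$ depend only on the $\chi_{\mathbf n}(\ell)$ with $\ell\notin\mathcal P$. Their sum consists of $|\mathcal M|$ products of two partial Euler products, so $A_++A_-\gg2^k\LL^{-2\eta}$.

By Mertens' theorem $S=O(1)$. On bounded intervals, $s\mapsto A_+e^s-A_-e^{-s}$ has derivative $\gg A_++A_-$. Condition on the primes outside $\mathcal P$. Then $|F_G|\le t$ confines $S$ to an interval of length $\lambda=C_0t2^{-k}\LL^{2\eta}$, with $C_0\ge1$ absolute. Note that $\lambda\ge\LL^{-2}$. By Esseen's inequality \cite{Es}, the probability of this is
\[\ll\lambda\int_0^{1/\lambda}|\mathbb Ee^{iuS}|\,du.\]
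For $\LL^{0.71}\le u\le\LL^2$, choose a power of two $Z\in[u,2u)$. Each $\ell\in\mathcal P\cap(Z,2Z]$ contributes to $\mathbb Ee^{iuS}$ a factor of modulus at most $1-c$, with $c>0$ absolute. By \eqref{cells} and \eqref{typical}, there are $\gg u^{0.01}$ such primes. So the integral is $O(\LL^{0.71})$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:eis}}
We may discard the $d$ which have an irregular divisor, or which violate \eqref{typical} or \eqref{cells}. Fix $m$ as above and put $Q=2X/|m|$. Then $Q/2<|q^*|\le Q$ and $\log Q\ge\LL^{1-\eta}$.

Let $N=\exp(\LL^{2\eta})$, and let $\widetilde F_G$ be the part of $F_G$ with $a\le N$. Rankin's trick with exponent $1/\log y$ gives $|F_G-\widetilde F_G|\le1/\LL$. Also $|\widetilde F_G|\le\Lambda_G$.

Choose an odd integer $h\asymp\LL^{1-4\eta}$, and define a polynomial $P$ by
\[P(\sin\theta)=\Big(\frac{\sin h\theta}{h\sin\theta}\Big)^2.\]
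It has degree $2h-2$. By the recursion for Chebyshev polynomials, the absolute values of its coefficients sum to at most $9^h$. On $[-1,1]$ we have $0\le P(x)\le\min(1,(hx)^{-2})$, and $P(x)\gg1$ for $|x|\le1/h$. Put
\[\Phi_G(n)=P(\widetilde F_G(n)/\Lambda_G)\ge0.\]
If $|F(G)|\le1/\LL$, then \eqref{approx} gives $|\widetilde F_G(q^*)|\le3/\LL\le1/h$, and so $\Phi_G(q^*)\gg1$. On the other hand, by Lemma \ref{lem:ball},
\[\mathbb E\,\Phi_G(\mathbf n)\ll\sum_{j\ge0}4^{-j}\,\mathbb P\big(|F_G(\mathbf n)|\le2^{j+1}\Lambda_G/h\big)\ll\Lambda_Gh^{-1}2^{-k}\LL^{0.71+2\eta}.\]
Lemma \ref{lem:size} now gives
\begin{equation}\label{model}
\sum_G\mathbb E\,\Phi_G(\mathbf n)\ll\LL^{-0.29+8\eta}.
\end{equation}

It remains to pass from $\mathbf n$ to $q^*$. Let $\lambda_r$ be Selberg's sieve weights \cite[Chapter 6]{IK}, supported on the squarefree $r\le Q^{1/10}$ with no prime factor $\le y$. Thus $\lambda_1=1$, $|\lambda_r|\le1$, and
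\[\sum_{r,r'}\frac{\lambda_r\lambda_{r'}}{[r,r']}\ll\frac{\log y}{\log Q}\le\LL^{-1+2\eta}.\]
The weight $\nu(n)=(\sum_{r\mid n}\lambda_r)^2$ equals $1$ at $n=q^*$.

The function $\Phi_G(n)$ is a linear combination of the $\chi_n(a)$ with $a\le N^{2h}$ and $a$ $y$-smooth. Its coefficients have total size at most $9^h$. Each $n\mapsto\chi_n(a)$ is periodic modulo $8a$, which is coprime to $rr'$. Hence
\[\sum_{\substack{|n|\le Q\\n\equiv1\bmod4}}\nu(n)\Phi_G(n)=\frac Q2\sum_{r,r'}\frac{\lambda_r\lambda_{r'}}{[r,r']}\,\mathbb E\,\Phi_G(\mathbf n)+O(9^hN^{2h}Q^{1/5}).\]
The error is $O(Q^{1/4})$, because $h\log N\ll\LL^{1-2\eta}=o(\log Q)$.

Sum over $G$ and use \eqref{model}. The number of $q^*$ for which some genus has $|F(G)|\le1/\LL$ is $O(Q\LL^{-1.29+10\eta})$. Since $\sum_mQ\ll X\LL$, the total over $m$ is $O(X\LL^{-0.28})$. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:counter}}
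\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound for $|E(c(G))|$ follows from Proposition \ref{prop:eis}, \eqref{EG} and \eqref{typical}. By \eqref{orth}, Proposition \ref{prop:upper} and Markov's inequality, all but $o(X)$ of the $d$ satisfy $\max_G\|c(G)\|_0\le d^{1/4+\eps}$. This proves (1).

For (2), note that $c(\Cl)$ is the sum of the $2^k\ll d^\eps$ classes $c(G)$. By Proposition \ref{prop:lower}, one of them has $\|c(G)\|_0\gg d^{1/4-\eps}$. By \eqref{EG}, $|E(c(G))|\ll d^{1/2}(\log d)^2/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Choose two primes $r_1,r_2\in\{5,13,17\}\setminus\{p\}$. Let $m$ be the first of $r_1,r_2,r_1r_2$ with $\chi_m(p)=1$. Then $1$ and $m$ are the only divisors $\mu$ of $m$ with $\chi_\mu(p)=1$.

Let $Y=\sqrt X$. Consider the primes $q\in(Y,2Y]$ such that $q\equiv3\bmod4$, $\chi_{-q}(p)=-1$, and neither $-q$ nor $-mq$ is irregular. By Siegel--Walfisz and \eqref{irr}, there are $\gg Y/\LL$ of them. For each one,
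\[0<\varrho(q):=\frac{L(1,\chi_{-mq})}{L(1,\chi_{-q})}\ll\LL^{2\eta}.\]
By the pigeonhole principle, two distinct such primes satisfy $|\varrho(q)-\varrho(q')|\ll\LL^{1+2\eta}/Y$.

Take $d=mqq'\asymp X$. Then $p$ splits, and exactly two genus characters are $-1$ on both $J$ and $\pp$. They correspond to $d=(-q)(-mq')$ and $d=(-q')(-mq)$. So $d$ is admissible. Choose a genus $G$ on which these two characters differ. Then
\[|F(G)|=L(1,\chi_{-q})L(1,\chi_{-q'})\,|\varrho(q)-\varrho(q')|\ll\LL^{1+4\eta}/Y.\]
With $\eta$ small, \eqref{EG} gives the first assertion.

Now let $p\ge\LL^{1+2\eps}$, and suppose $v=c(G)\ne0$. Then $|E(v)|\le\LL^{-\eps}<1$, so the integral class $v$ is not a multiple of $v_E$. In a special basis it therefore has a non-zero integer coordinate other than that of $v_E$. Proposition \ref{prop:compare} gives $\|v\|_0\gg(\log p)^{-1/2}$, and so $\Delta(v)\ge\LL^{\eps/2}$.

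Finally, a basic basis $B$ has $O(p)$ elements $b$, each with $E(b)\ll1$, and $\|v\|_{B,\infty}\ge1$. If \eqref{old} held for $v$ with either sign, its left side would be $o(1/p)$. This would force $|E(v)|\ge\frac12\|v\|_{B,\infty}\ge\frac12$, a contradiction.
\end{proof}

\section{Applications}
\begin{proof}[Proof of Corollary \ref{cor:group}]
The $v_E$-coordinate in the special basis is a homomorphism on $\Gamma_0(p)$ which vanishes on $\Gamma'$. By Proposition \ref{prop:compare}, its value on $c(G)$ is
\[E(c(G))\big(1+O(\Delta(c(G))\sqrt{\log p})\big).\]
In the stated ranges this is non-zero, by Theorems \ref{thm:all} and \ref{thm:main}. Hence the homomorphism is non-zero on $[\mathcal C_A(p)]$ for some $A\in G$.
\end{proof}

\end{document}
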